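\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\En}{\mathcal{E}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A nonlinear Boltzmann system from a Rayleigh gas]{Derivation of a Nonlinear Boltzmann System from a Heterogeneous Rayleigh Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
One tagged hard sphere on the three-dimensional torus collides elastically with $N$ background particles which do not see each other, in the Boltzmann-Grad scaling $N\eps^2=1$. We follow these deterministic dynamics for a time $\tau_0N$, with $\tau_0>0$ independent of $N$, during which the tagged particle deflects a positive fraction of the gas. The velocity distribution of the background converges to the solution of a nonlinear Boltzmann equation with an $H$-theorem. Its collision partner, the distribution of the tagged particle, is the stationary state of the linear Boltzmann equation for the current background. The initial background may be heterogeneous, discontinuous and far from equilibrium. The proof combines a collision tree expansion, cut at renewal times of the tagged particle, with an entropy argument for molecular chaos.
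\end{abstract}

\maketitle

\section{Introduction}

An ideal gas never changes its velocity distribution. If one sphere which collides with the gas particles is added, they can exchange momentum and energy through it, and the gas should slowly relax. This system is the Rayleigh gas. With $N$ background particles of diameter $\eps$ on the unit torus and $N\eps^2=1$, the tagged sphere has a mean free time of order one, while a background particle has a mean free time of order $N$. On the first time scale the background is a fixed medium and the tagged particle obeys a linear Boltzmann equation. This paper is about the second time scale.

The derivation of kinetic equations from hard-sphere dynamics goes back to Lanford \cite{lanford}, who obtained the Boltzmann equation for a fraction of the mean free time, see also \cite{cip,gst}. Deng, Hani and Ma \cite{dhm1,dhm2} extended this to the lifespan of a regular solution, and short-range potentials are treated in \cite{djw}. For tagged particles in an interacting gas at equilibrium the linear Boltzmann equation was derived in \cite{blls}, and on slowly diverging time intervals in \cite{bgs,fougeres}. In all these works the number of collisions of a typical particle is smaller than every power of $N$.

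Polynomial times have been reached for backgrounds without self-interaction. For the random Lorentz gas, Lutsko and T\'oth \cite{lt} proved an invariance principle for times up to $\eps^{-2}$ divided by logarithmic factors, which were improved in \cite{mw}. There the scatterers are fixed. For the Rayleigh gas out of equilibrium, Matthies, Stone and Theil \cite{mst} derived the linear Boltzmann equation on bounded time intervals, and Matthies and Syntaka \cite{msy} reached times $\eps^{-\gamma}$ with $\gamma<11/103$. A mean field variant at equilibrium is treated in \cite{blb}. Finite reservoirs which respond to a small system have been studied for Kac's stochastic model \cite{bltv}.

Our starting point is the paper \cite{ms} of Matthies and Stone. They allow a heterogeneous background whose particles recoil, and derive a non-autonomous linear Boltzmann equation on bounded time intervals. The background evolves there by free transport, and the recoil disappears in the limit. They suggest evolving backgrounds as a step towards nonlinear equations.

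We show that their particle model, without any modification, produces a nonlinear equation on the time scale $t=\tau N$. If $G_\tau$ and $F_\tau$ are the velocity distributions of the background and of the tagged particle, the limit is
\[
\partial_\tau G_\tau=Q(G_\tau,F_\tau),\qquad Q(F_\tau,G_\tau)=0,
\]
where $Q$ is the hard-sphere collision operator. The main result is theorem~\ref{thm-main}. It holds on an interval $[0,\tau_0]$ independent of $N$, so it covers of the order of $\eps^{-2}$ collisions of the tagged particle. We know of no earlier derivation in which the recoil of a Rayleigh gas survives in the limit.

The main technical difference to \cite{mst,ms,msy} is that re-collisions cannot be discarded. At time $\tau N$ a positive fraction of the background has already met the tagged particle. Given the collision history these particles are deterministic, and they might gather around the tagged particle or be correlated with it. We have to prove that they nevertheless act on it like an independent gas.

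\section{Model and Main Result}\label{sec-model}

Let $U=\R^3/\Z^3$ and $N\eps^2=1$. The tagged particle has state $Z=(X,V)\in U\times\R^3$ and the background particles have states $z_j=(x_j,v_j)$, $1\le j\le N$. Initially these are independent, $Z$ with density $f_0$ and each $z_j$ with density $g_0$. All particles move freely, except that when $x_j=X+\eps\nu$ with $\nu\in\Sp$ and $(V-v_j)\cdot\nu>0$, the velocities $V$ and $w=v_j$ become
\begin{equation}\label{eq-coll}
V'=V-((V-w)\cdot\nu)\nu,\qquad w'=w+((V-w)\cdot\nu)\nu .
\end{equation}
Thus the normal components are exchanged, and $V'$ does not depend on the tangential component of $w$. For almost all data without overlap the flow is well defined, has finitely many collisions in bounded time, and preserves Lebesgue measure and kinetic energy, see \cite[Proposition 2.1]{ms} and \cite[Chapter 4]{gst}. An initial overlap with the tagged particle has probability $O(\eps)$, and any convention may be used on that event.

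Put $b(V,w,\nu)=[(V-w)\cdot\nu]_+$. We call a free trajectory a \emph{line} and identify it with its initial state. The lines which enter the sphere of radius $\eps$ around a path $X(s)$ at time $s$, at the point $X(s)+\eps\nu$ and with velocity $w$, have Lebesgue measure
\begin{equation}\label{eq-flux}
\eps^2\,b(\dot X(s),w,\nu)\dd s\dd\nu\dd w .
\end{equation}

\begin{deff}\label{def-adm}
A probability density $g_0$ on $U\times\R^3$ is \emph{admissible} if there are $c_0,C_0,\beta>0$ and a ball $B\subset\R^3$ such that
\[
c_0\one_B(v)\le g_0(x,v)\le C_0e^{-\beta|v|^2}\qquad\text{for all }(x,v).
\]
\end{deff}

For measures $F,G$ on $\R^3$ with finite first moments define the measure $Q(F,G)$ by
\[
\int\psi\dd Q(F,G)=\iiint\big(\psi(V')-\psi(V)\big)\,b(V,w,\nu)\dd\nu\,F(\mathrm dV)\,G(\mathrm dw).
\]
The limit system is
\begin{equation}\label{eq-system}
\partial_\tau G_\tau=Q(G_\tau,F_\tau),\qquad Q(F_\tau,G_\tau)=0,\qquad G_0(v)=\int_Ug_0(x,v)\dd x .
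\end{equation}

\begin{deff}\label{def-sol}
A \emph{solution} of \eqref{eq-system} on $[0,\tau_0]$ is a measurable family of probability measures $(G_\tau,F_\tau)$ such that $G_\tau\le Ce^{-\lambda|v|^2}$ for some $C,\lambda>0$, $\int_0^{\tau_0}\!\int|V|\,F_\tau(\mathrm dV)\dd\tau<\infty$, the first equation holds in integrated form, and the second holds for almost all $\tau$. Families $F$ which agree for almost all $\tau$ are identified.
\end{deff}

Let $\mu(t)=N^{-1}\sum_j\delta_{v_j(t)}$ be the empirical velocity distribution of the background.

\begin{thm}\label{thm-main}
Let $g_0$ be admissible. There is $\tau_0>0$, depending only on $c_0,C_0,\beta,B$, such that \eqref{eq-system} has a unique solution on $[0,\tau_0]$ and the following holds for every probability density $f_0$. For all bounded continuous $\psi:\R^3\to\R$ and $\chi:U\times\R^3\to\R$,
\begin{gather}
\sup_{\tau\le\tau_0}\Big|\int\psi\dd\mu(\tau N)-\int\psi\dd G_\tau\Big|\longrightarrow0,\label{eq-main1}\\
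\sup_{\tau\le\tau_0}\Big|\frac1N\int_0^{\tau N}\chi(Z(t))\dd t-\int_0^\tau\!\iint\chi(x,V)\dd x\,F_{\tau'}(\mathrm dV)\dd\tau'\Big|\longrightarrow0\label{eq-main2}
\end{gather}
in probability as $N\to\infty$. The entropy $\int G_\tau\log G_\tau$ is non-increasing, and it is constant on an interval only if $G_\tau$ is a Maxwellian for almost all $\tau$ in that interval.
\end{thm}

\subsection{Remarks}
\begin{enumerate}
\item No continuity of $g_0$ and no closeness to a Maxwellian are required. The heterogeneity is removed by free transport long before the time scale $N$, which is why only $G_0$ enters the limit.
\item By exchangeability, \eqref{eq-main1} is equivalent at each $\tau$ to propagation of chaos for the background velocities. If $G_0$ is not a Maxwellian, the last statement shows that one sphere changes the gas macroscopically and irreversibly.
\item As in Lanford's theorem, $\tau_0$ is small. We expect the result to hold for all $\tau$, but we do not prove this. The smallness is needed for the a priori estimates of section~\ref{sec-emp}.
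\item The velocity assumptions are stronger than the moment conditions of \cite{ms}. The convergence is weak, it is averaged in time for the tagged particle, and no rate is obtained.
\end{enumerate}

\subsection{Method of Proof and Propagation of Chaos}

Section~\ref{sec-id} treats the limit system. Section~\ref{sec-emp} bounds the marginals of the particle system up to time $\tau_0N$. As in \cite{lanford} we expand backwards in time, and as in \cite{mst,ms,lt} we use physical histories and the independence of the particles which have not yet been met. The complete history has of the order of $N$ collisions. However, two successive collisions with new particles give the tagged particle a bounded density whatever its past, so its history can be cut there. The remaining trees are summable. Re-collisions inside them are controlled by tangential velocities, on which the motion of the tagged particle does not depend.

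Section~\ref{sec-test} proves molecular chaos for an independent test particle placed in the background at a typical time. We do not show that the marginals factorise. Instead, conservation of entropy makes the law of one particle given most of the others uniformly integrable, and free transport then averages its position. This is in the spirit of the convergence of free gases to Poisson processes \cite{dobrushin} and of velocity averaging \cite{glps}. Computing a rate by deleting one particle is the idea of \cite{nz}, used for a tagged particle in \cite{blb}, and two independent test particles were used in \cite{bbs}. In section~\ref{sec-conv} the result is transferred to the tagged particle, which is dominated by a test particle after each cut.

\subsection{Tree Set Up}\label{sec-setup}

Until the last paragraph of section~\ref{sec-conv} we assume $f_0\le C_fe^{-\beta|V|^2}$. Throughout, $N$ is large and
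\[
L=\log N,\qquad r=\eps^{0.99},\qquad\rho=\frac r{4L},\qquad\lambda=\frac\beta4 .
\]
Three constants $a,\delta,\tau_0\in(0,1)$ will be chosen, in this order, depending only on $c_0,C_0,\beta,B$. From section~\ref{sec-emp} on, $c,C$ depend only on $c_0,C_0,\beta,B$, while $K$ may also depend on $\delta$ and $C_f$. Further dependences are shown as subscripts. We shall need sections~\ref{sec-emp} and \ref{sec-test} also with two background particles deleted. In those sections the number of background particles is therefore $N'\in\{N-2,N\}$, and all other quantities are still defined with $N$.

\begin{deff}
A collision is \emph{fresh} if it is the first collision of its background particle. It is \emph{regular} if $|V|,|V'|\le1/\delta$ and $|V'-V|\ge\delta$. A collision at time $s$ is a \emph{renewal} if it and the preceding collision, at time $s'$, are both fresh and regular and $\delta^2\le s-s'\le1/\delta$.
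\end{deff}

\begin{deff}
A collision has at most two \emph{parents}: the previous collision of its background particle, and the previous collision of the tagged particle unless that one is a renewal. The \emph{root} of a background particle at time $t$ is its last collision up to $t$, if any. The root of the tagged particle is its last collision, unless that is a renewal. The \emph{ancestry} of a particle is the smallest set of collisions which contains its root and is closed under taking parents.
\end{deff}

\begin{deff}\label{def-sigma}
Particle $j$ is a \emph{slow companion} while $|x_j-X|\le r$ and $|v_j-V|\le\eps^{0.4}$. Let $\sigma=0$ if there is an initial overlap. Otherwise let $\sigma$ be the minimum of $\tau_0N$ and the infimum of the times $t$ at which one of the following holds:
\begin{enumerate}
\item[(a)] $\int_0^t(1+|V(s)|)\dd s\ge aN$;
\item[(b)] more than $N/2$ background particles have collided;
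\item[(c)] some speed exceeds $L$, or some ancestry involves more than $L^2$ background particles;
\item[(d)] the set of times in $[0,t]$ with a slow companion has measure greater than $\eps^{0.1}$.
\end{enumerate}
\end{deff}

All estimates are made before $\sigma$. At the end we show that $\Prob(\sigma=\tau_0N)\to1$.

\section{The Idealised System}\label{sec-id}

Existence of a solution will follow from the particle approximation. Here we prove the other statements about \eqref{eq-system}.

\begin{thm}\label{thm-id}
For admissible $g_0$, the system \eqref{eq-system} has at most one solution on any interval $[0,\tau_0]$. A solution has the entropy properties stated in theorem~\ref{thm-main}.
\end{thm}

Write $\|F\|_p=\int(1+|v|)^p\dd|F|$ and $\Lambda_G(V)=\pi\int|V-w|\,G(\mathrm dw)$. Let
\[
\mathcal L_G\psi(V)=\iint(\psi(V')-\psi(V))\,b\dd\nu\,G(\mathrm dw).
\]
This generates a jump process with rate $\Lambda_G$. In the polar coordinates $V'=V-|V-V'|\nu$, its jump kernel is
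\begin{equation}\label{eq-carleman}
k_G(V,V')=\frac1{|V-V'|}\int_{\{w\cdot\nu=V'\cdot\nu\}}G(w)\dd w .
\end{equation}
Let $\mathcal G$ be the set of probability densities with $c'\one_B\le G\le C'e^{-\lambda'|v|^2}$, for fixed $c',C',\lambda'>0$. In this section constants may depend on $\mathcal G$.

\begin{lem}\label{lem-F}
For $G\in\mathcal G$ there is exactly one probability measure $F[G]$ with finite first moment and $Q(F[G],G)=0$. It has a bounded density, $\|F[G]\|_3$ is bounded in terms of $C',\lambda'$ alone, and
\[
\|F[G]-F[\tilde G]\|_1\le C\|G-\tilde G\|_2\qquad(G,\tilde G\in\mathcal G).
\]
\end{lem}

\begin{proof}
We have $|V'|^2-|V|^2=(w\cdot\nu)^2-(V\cdot\nu)^2$, and $(y^2-x^2)[x-y]_+\le C|y|^3-\frac12[x]_+^3$ for real $x,y$. Hence
\begin{equation}\label{eq-lyap}
\mathcal L_G|V|^2\le C-c|V|^3,
\end{equation}
with constants depending only on $C',\lambda'$. By concavity $W=(1+|V|^2)^{1/2}$ satisfies $\mathcal L_GW\le C-cW$. So the process does not explode, and its semigroup satisfies $P_1W\le\theta W+C$ with $\theta<1$. Let $B'$ be concentric with $B$ and of half the radius. By \eqref{eq-carleman}, $k_G(V,V')\ge c/(1+|V|)$ for $V'\in B'$. Paths with one jump therefore give $P_1(V,\mathrm dV')\ge c_R\one_{B'}\dd V'$ for $|V|\le R$.

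Under these drift and minorisation conditions Harris' theorem \cite{hm} gives a unique invariant probability measure $F[G]$, and $\|\xi P_t\|_1\le Ce^{-ct}\|\xi\|_1$ for signed measures $\xi$ of mass zero, uniformly on $\mathcal G$. The third moment bound follows from \eqref{eq-lyap}.

For a probability measure $\tilde F$ with finite first moment, the backward equation gives
\[
\tilde FP_t-\tilde F=\int_0^tQ(\tilde F,G)P_s\dd s .
\]
Thus $Q(\tilde F,G)=0$ if and only if $\tilde F$ is invariant. For $\tilde F=F[\tilde G]$ we have $Q(\tilde F,G)=Q(\tilde F,G-\tilde G)$, whose $\|\cdot\|_1$ norm is at most $C\|\tilde F\|_2\|G-\tilde G\|_2$. Letting $t\to\infty$ proves the Lipschitz bound. Finally $F=F[G]$ satisfies $F\le C|\cdot|^{-1}*F$ by \eqref{eq-carleman}. As $|\cdot|^{-1}\in L^2+L^\infty$, using this twice shows that $F$ is bounded.
\end{proof}

\begin{lem}\label{lem-x}
Let $G\in\mathcal G$, and let $\Phi$ be a probability measure on $U\times\R^3$ with finite first moment. If $\int(V\cdot\nabla_x\chi+\mathcal L_G\chi)\dd\Phi=0$ for all $\chi\in C_c^1$, then $\Phi=\mathrm dx\otimes F[G]$.
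\end{lem}

\begin{proof}
Let $\Phi_l(\mathrm dV)$, $l\in\Z^3$, be the Fourier coefficients in $x$. Then $\Phi_0=F[G]$, and $|\Phi_l|\le\Phi_0$, so $\Phi_l$ has a density. The equation reads
\[
(\Lambda_G(V')+2\pi i\,l\cdot V')\Phi_l(V')=\int k_G(V,V')\Phi_l(V)\dd V .
\]
Hence $\int|\Lambda_G+2\pi i\,l\cdot V||\Phi_l|\le\int\Lambda_G|\Phi_l|$, which forces $\Phi_l=0$ for $l\neq0$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-id}]
Dropping the gain term gives
\begin{equation}\label{eq-lower}
G_\tau\ge G_0\exp\Big(-\int_0^\tau\Lambda_{F_{\tau'}}\dd\tau'\Big).
\end{equation}
So two solutions lie in a common class $\mathcal G$, and $F_\tau=F[G_\tau]$ for almost all $\tau$. Put $d(\tau)=\|G_\tau-\tilde G_\tau\|_0\le2$. By lemma~\ref{lem-F} and the Gaussian tails,
\[
d(\tau)\le C\int_0^\tau\|G_{\tau'}-\tilde G_{\tau'}\|_2\dd\tau'\le C\int_0^\tau d(\tau')\log\frac{e^2}{d(\tau')}\dd\tau' .
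\]
Osgood's lemma gives $d=0$.

Let $H(\tau)=\int G_\tau\log G_\tau$ and $G^\eta=G+\eta e^{-|v|^2}$. The moment bounds allow us to differentiate $\int G^\eta\log G^\eta$, and the derivative is $\int Q(G,F)\log G^\eta$. Integrate in time and let $\eta\downarrow0$, using dominated convergence for the loss term and monotone convergence for the gain term. Add $\int Q(F,G)\log F=0$, in which both terms are finite by lemma~\ref{lem-F}. This gives
\[
H(\tau_2)-H(\tau_1)=\int_{\tau_1}^{\tau_2}\!\iiint F(V)G(w)\log\frac{F(V')G(w')}{F(V)G(w)}\;b\dd\nu\dd V\dd w\dd\tau .
\]
Since $\log y\le y-1$, the inner integral is non-positive, and it vanishes only if $F(V')G(w')=F(V)G(w)$ almost everywhere. In that case $F(V)G(w)$ is a function of $V+w$ and $|V-w|$. It is then symmetric, so $F=G$, and $G$ is a Maxwellian by the classical characterisation of densities with $G(V')G(w')=G(V)G(w)$, see \cite{cip,villani}.
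\end{proof}

\section{The Empirical Distribution}\label{sec-emp}

This section bounds the law of $Z_k(t)=(Z(t),z_1(t),\dots,z_k(t))$. We explore the trajectory backwards from time $t$ and keep a \emph{list} of background particles, initially $\{1,\dots,k\}$. At first the tagged particle is \emph{followed}. When it is followed and we reach a collision, there are three cases.
\begin{itemize}
\item If the collision is a renewal and neither of its two background particles is listed, we stop following the tagged particle. This is a \emph{cut}, and the collision does not count as visited.
\item Otherwise, if its background particle is not listed, we add it to the list. This is an \emph{insertion}.
\item Otherwise we pass through the collision.
\end{itemize}
After a cut we go back to the latest collision with a listed particle, if there is one, and follow the tagged particle again from there. This is a \emph{restart}. The intervals on which the tagged particle is followed are \emph{episodes}. Let $m$ be the number of insertions, $q$ the number of restarts and $\Theta$ the total duration of the episodes. Write $\En_k=|V|^2+\sum_{j\le k}|v_j|^2$.

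\begin{thm}\label{thm-emp}
The constants $a$ and $\delta$ can be chosen such that for all sufficiently small $\tau_0$, all $t\ge0$, $0\le k\le L^3$ and measurable $\phi\ge0$,
\begin{equation}\label{eq-apriori}
\E\big[\one_{t<\sigma}\,2^me^{c\Theta}\phi(Z_k(t))\big]\le KC^k\int\phi(Z_k)\,e^{-\lambda\En_k}\dd Z_k .
\end{equation}
The choices do not depend on $C_f$, and $c,C,K$ do not depend on $\tau_0$.
\end{thm}

\subsection{Fresh Collisions}

Let $\mathcal F_t$ be generated by the event of initial overlap, the path of the tagged particle up to $t$, and the labels and initial states of the particles it has hit. Let $\sigma_0\ge\sigma$ be the first time at which (a) or (b) holds or $|V|>L$, with $\sigma_0=0$ in case of overlap. It is a stopping time. Call $t$ \emph{quiet} if there is no collision in $[t-\rho,t)$.

\begin{lem}\label{lem-fresh}
If $a$ is small, there is $c_1>0$ such that the following holds for $t<\sigma_0$. Given $\mathcal F_t$, the initial states of the particles not yet hit are independent with densities at most $2g_0$. Fresh collisions have intensity at most $2C_0e^{-\beta|w|^2}b\dd t\dd\nu\dd w$. At quiet times their total intensity is at least $c_1(1+|V|)$.
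\end{lem}

\begin{proof}
Let $A_t$ be the set of lines which have stayed at distance more than $\eps$ from the tagged particle. The history does not depend on the initial states of the remaining particles as long as these lie in $A_t$. So they are conditionally independent with density $g_0\one_{A_t}/\int_{A_t}g_0$. By \eqref{eq-flux}, $1-\int_{A_t}g_0\le C\eps^3+Ca\le1/2$. The two upper bounds follow.

Let $t$ be quiet and fix $\nu$. A line with velocity $w\in B$ which enters at $X(t)+\eps\nu$ at time $t$ cannot have met the tagged particle during $[t-\rho,t)$. By lemma~\ref{lem-geom}(i), the $w\in B$ for which it has done so earlier have volume at most $Ca+CL\eps^2/\rho^2=Ca+o(1)$. At least $N/3$ particles have not been hit, so the total intensity is at least
\[
\frac{c_0}3\Big(\pi\int_B|V-w|\dd w-(Ca+o(1))(1+|V|)\Big)\ge c_1(1+|V|).\qedhere
\]
\end{proof}

We fix such an $a$.

\begin{lem}\label{lem-kick}
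Fix the state of the tagged particle just before time $s'$. Let it collide at $s'$ and at $s\in[s'+\delta^2,s'+1/\delta]$, moving freely in between. Give the parameters of each collision the measure $2C_0e^{-\beta|w|^2}b\dd\nu\dd w$, restricted to regular collisions. The state just after $s$ then has a density supported in $\{|V|\le1/\delta\}$ and bounded by a constant depending only on $\delta,C_0,\beta$.
\end{lem}

\begin{proof}
By \eqref{eq-carleman}, each outgoing velocity has density at most $C/\delta$ given the incoming one. The position at time $s$ is $X(s')+(s-s')V(s')$ modulo $\Z^3$. As a function of $V(s')$ it has Jacobian at least $\delta^6$ and multiplicity at most $C\delta^{-6}$.
\end{proof}

\begin{lem}\label{lem-size}
The exploration visits every collision in the union $\mathcal D$ of the ancestries at time $t$ of the tagged particle and of particles $1,\dots,k$. If $t<\sigma$ and $k\le L^3$, then $k+m\le L^6$.
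\end{lem}

\begin{proof}
The visited collisions contain the roots and are closed under taking parents, which is the first claim.

Conversely, we show by backward induction that every visited collision is in $\mathcal D$ or is a renewal whose predecessor is in $\mathcal D$. The latest unexplored collision of a listed particle is a root, or a parent of a visited collision which is not fresh. So it is in $\mathcal D$. An insertion which is not a renewal is the root of the tagged particle or a parent of the collision following it, and it is in $\mathcal D$ in both alternatives of the induction hypothesis. If an insertion is a renewal, then no cut was made, so the preceding collision is with a listed particle and lies in $\mathcal D$.

The predecessor of a renewal is the first collision of its particle. Hence $m$ is at most twice the number of particles involved in $\mathcal D$, and $m\le2(k+1)L^2$.
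\end{proof}

\subsection{The Backward Expansion}

Record the order in which insertions, cuts and restarts are met as a \emph{word}. If the tagged particle is still followed at time $0$, append a formal cut. Every episode then ends in a cut, and there are at most $2^{m+q}$ words with given $m,q$.

Fix a word, put $n=k+m\le L^6$, and fix a final state $Z_k$. We build a random backward trajectory from the following independent variables, whose law is denoted by $\Prob_*$:
\begin{itemize}
\item for each insertion and each cut, an exponential variable $u$ of rate $c_1/2$;
\item for each insertion and each restart, a uniform $\nu\in\Sp$ and a velocity $w$ with density proportional to $e^{-\lambda|w|^2}$;
\item for each restart a uniform label in $\{1,\dots,n\}$, and as restart times $q$ uniform points of $[0,\tau_0N]$, put in decreasing order.
\end{itemize}
While the tagged particle is present, it and the listed particles run backwards under the hard-sphere flow. This \emph{stretch} ends when the integral of $1+|V|$ over it equals the variable $u$ of the next letter, which is then carried out. The stretch before the last cut may instead end at time $0$. An insertion places a particle with the next label at $X+\eps\nu$, with outgoing velocity $w$. A cut removes the tagged particle, and the listed particles then move freely. A restart with label $j$ places the tagged particle at $x_j-\eps\nu$, with outgoing velocity $w$.

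The construction is \emph{aborted} as soon as an instruction cannot be carried out, a speed exceeds $L$, or the time spent with a slow companion exceeds $\eps^{0.1}$. Let $\mathcal A$ be the event that it is not aborted and that no two consecutive insertions form a renewal. The exploration of a true trajectory with $t<\sigma$ has these properties. Let $\En=\En_k+\sum|w|^2$, where the sum is over insertions and restarts.

Call an instant \emph{crowded} if a listed particle is within distance $r$ of the tagged particle. Parametrise a stretch by the integral of $1+|V|$. Until the construction is aborted, lemma~\ref{lem-virial} and the bound for slow companions give
\begin{equation}\label{eq-crowd}
\big|\{\text{crowded parameter values in }[0,u]\}\big|\le4L\eps^{0.1}(1+u).
\end{equation}

\begin{lem}\label{lem-word}
Let $c=c_1/4$. The trajectories with a given word contribute to the left side of \eqref{eq-apriori} a measure in $Z_k$ with density at most
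\[
(1+C_f)\,\kappa^{q+1}C^n\tau_0^q\,e^{-\lambda\En_k}\,\big(\E_*[\one_{\mathcal A}e^{-2\lambda\En}]\big)^{1/2},
\]
where $\kappa$ may depend on $\delta$ but not on $C_f$ or $\tau_0$.
\end{lem}

\begin{proof}
\emph{Forward bound.} Fix the labels of the inserted particles, for which there are at most $N^m$ choices, and the sequence of collision partners in each episode. The explored trajectory is then determined by its \emph{forward data}. These are the initial states of the $n$ listed particles, the time and the state of the tagged particle at each genuine cut, and $Z(0)$ if the last cut is formal.

We bound the law of the forward data on $\{t<\sigma\}$ by conditioning in chronological order and using lemma~\ref{lem-fresh}. On the event considered only listed particles are hit during an episode, so the motion up to the next fresh collision is determined by the data already exposed. The conditional probability that the next fresh collision is with particle $j$, with initial state in $\mathrm dz$, is at most
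\[
2g_0(z)\dd z\,\exp\Big(-c_1\int(1+|V|)\dd s\Big),
\]
where the integral is over the quiet times until that collision. The same exponential bounds the probability of reaching the end of the episode without a further fresh collision.

Both collisions of the renewal which begins an episode are with unlisted particles, so they come after the end of the preceding episode. Given the history up to that end, lemma~\ref{lem-kick} bounds the expected number of such renewals in $\mathrm ds\dd Z$ by $\kappa e^{-\beta|V|^2}\dd s\dd Z$. We drop all other conditions between episodes. Finally each of the particles $1,\dots,k$ which is never hit contributes at most $2g_0(z)\dd z$ at time $t$.

By conservation of energy, the squared velocities in the forward data add up to $\En$. So the forward data have density at most
\begin{equation}\label{eq-forward}
(1+C_f)\kappa^{q+1}(2C_0)^ne^{-\beta\En}\exp\Big(-c_1\int_{\text{quiet times in episodes}}(1+|V|)\dd s\Big).
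\end{equation}
A time in a stretch which is not quiet is within $\rho$ of the earlier end of the stretch or is crowded, since $\eps+2L\rho<r$. By \eqref{eq-crowd}, the product of $e^{c\Theta}$ and the last factor of \eqref{eq-forward} is at most $\prod2e^{-c_1u/2}$. Here the product is over stretches and $u$ is the integral of $1+|V|$ over the stretch.

\emph{Change of variables.} The explored trajectory is also determined by $Z_k$, the times of the letters, the restart labels and the variables $\nu,w$. Different sequences of collision partners correspond to disjoint sets of these backward data. By Liouville's theorem and \eqref{eq-flux}, Lebesgue measure on the forward data becomes
\[
\mathrm dZ_k\prod_{\text{insertions}}\eps^2|(V-w)\cdot\nu|\dd s\dd\nu\dd w\prod_{\text{restarts}}\eps^2|(v_j-w)\cdot\nu|\dd s\dd\nu\dd w\prod_{\text{genuine cuts}}\mathrm ds ,
\]
with outgoing velocities throughout. The factor $\eps^{2m}$ cancels $N^m$. At an insertion we have $|(V-w)\cdot\nu|\dd s\le(1+|w|)\dd u$, and at a cut $\mathrm ds\le\mathrm du$. At a formal cut, $e^{-c_1u/2}$ is the $\Prob_*$-probability that the stretch reaches time $0$. At a restart $|(v_j-w)\cdot\nu|\le(1+|v_j|)(1+|w|)$. The ordered restart times, with their factors $\eps^2$, have total mass $\tau_0^q/q!$, and there are $n^q$ choices of labels.

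Now write $e^{-\beta\En}=(e^{-\lambda\En})^4$. One factor gives $e^{-\lambda\En_k}$ and the Gaussian densities of $\Prob_*$, and one absorbs $\prod(1+|w|)$. After enlarging $\kappa$, the density we want is at most
\[
(1+C_f)\kappa^{q+1}C^n\tau_0^qe^{-\lambda\En_k}\,\frac{n^q}{q!}\,\E_*\big[\one_{\mathcal A}\Pi\,e^{-2\lambda\En}\big],\qquad\Pi=\prod_{\text{restarts}}(1+|v_j|).
\]
The squared speeds of the listed particles never add up to more than $\En$, and $\En$ does not depend on the labels. Averaging $\one_{\mathcal A}\Pi^2$ over the labels, from the last to the first, gives at most $(2(n+\En)/n)^q$. Since $(n+\En)^q/q!\le\lambda^{-q}e^{\lambda(n+\En)}$,
\[
\frac{n^q}{q!}\big(\E_*[\one_{\mathcal A}\Pi^2e^{-2\lambda\En}]\big)^{1/2}\le C^{n+q}.
\]
The Cauchy-Schwarz inequality completes the proof.
\end{proof}

Every restart has thus gained a factor $\tau_0$. The next lemma gains a small factor for every insertion when restarts are few.

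\begin{lem}\label{lem-small}
For every $\theta>0$ there is $\delta>0$ such that, for large $N$, all $Z_k$ and all words with $m\ge15(q+1)$ and $n\le L^6$,
\[
\E_*[\one_{\mathcal A}e^{-2\lambda\En}]\le\theta^m .
\]
\end{lem}

\begin{proof}
Number the insertions in the order of the construction. For insertion $i$ let $V_i^+$ and $V_i^-$ be the outgoing and the incoming velocity of the tagged particle, so that
\begin{equation}\label{eq-Vminus}
V_i^-=V_i^++\big((w_i-V_i^+)\cdot\nu_i\big)\nu_i .
\end{equation}
A \emph{lag} is a time difference measured backwards from the insertion. Call $i$ \emph{exceptional} if one of the following holds:
\begin{enumerate}
\item[(E1)] at its time, a previously listed particle is within distance $r$ of the tagged particle;
\item[(E2)] $u_i\notin(2\delta,1/\delta)$;
\item[(E3)] the collision is not regular, and $|V_i^+\cdot\nu_i|\le\delta^{-1/2}$;
\item[(E4)] under backward free motion, the tagged particle with velocity $V_i^-$ comes within distance $\eps$ of a previously listed particle at a lag in $[\rho,1/\delta]$.
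\end{enumerate}
Call $i$ \emph{fast} if the collision is fresh and $|V_i^+\cdot\nu_i|>\delta^{-1/2}$. Call it \emph{matched} if the previous collision of its particle is a restart. Call it \emph{returning} if that previous collision exists, is not a restart, and has lag at least $\rho$.

\emph{Counting.} On $\mathcal A$, one of any three consecutive insertions $i,i+1,i+2$ of an episode belongs to one of these four classes. Suppose not. As (E1) fails for $i$ and (E2) fails for $i+1$, no other particle is hit at a lag less than $\rho$ from $i$. During that time the tagged and the inserted particle separate along straight lines, so they do not collide either. Since $i$ is neither matched nor returning, it is fresh. Since it is not fast and (E3) fails, it is regular. The same holds for $i+1$. The lag between $i$ and $i+1$ is at most $u_{i+1}<1/\delta$, so there is no collision between them, because (E4) fails. This lag therefore equals $u_{i+1}/(1+|V_i^-|)\ge\delta^2$. So the two insertions form a renewal, which is excluded on $\mathcal A$.

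There are at least $m/3-(q+1)$ disjoint triples and at most $q$ matched insertions. Hence at least $m/5$ insertions are exceptional, fast or returning, and one of these three classes has at least $h=\lceil m/15\rceil$ members. We bound the three possibilities.

\emph{Fast insertions.} The initial velocity of the particle of a fresh insertion has normal component $V_i^+\cdot\nu_i$. So $h$ fast insertions give $e^{-2\lambda\En}\le e^{-2\lambda h/\delta}$.

\emph{Exceptional insertions.} Condition on all restart variables and on the variables of the letters before $i$. We only count the case in which the construction is not aborted up to and including $i$. By \eqref{eq-crowd}, (E1) has probability at most $CL\eps^{0.1}$. Clearly (E2) has probability at most $C\delta$.

For (E3) condition also on $u_i$, which determines $V_i^+$. If $|V_i^+|>1/(2\delta)$, then $|V_i^+\cdot\nu_i|\le\delta^{-1/2}$ has probability at most $2\delta^{1/2}$. Otherwise (E3) requires $|w_i|>1/(2\delta)$ or $|(w_i-V_i^+)\cdot\nu_i|<\delta$, which has probability at most $C\delta$.

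By \eqref{eq-Vminus}, $V_i^-$ has density at most $C|V_i^--V_i^+|^{-2}$, so it lies in a set of volume $y$ with probability at most $Cy^{1/3}$. By lemma~\ref{lem-geom}(ii) and Fubini's theorem, (E4) confines it to a volume $2nL\eps^{1/200}=o(1)$.

The conditional probability that $i$ is exceptional is therefore at most $C\delta^{1/2}$. The probability of $h$ exceptional insertions is at most $2^m(C\delta^{1/2})^h$.

\emph{Returning insertions.} There are at most $2m$ variables $u$, and their sum exceeds $Lm$ with probability at most $(4e^{-cL})^m$. Otherwise the episodes have total duration at most $L^7$, which we now assume.

Let $y_i$ be the component of $w_i$ orthogonal to $\nu_i$. Given all other variables it is a planar Gaussian. The particle of insertion $i$ moves backwards with velocity $y_i+(V_i^+\cdot\nu_i)\nu_i$. By \eqref{eq-Vminus}, $y_i$ influences no other particle until the previous collision of this particle is reached.

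Suppose that $i_1,\dots,i_h$ are returning and that their returns are met in this order. For $1\le l\le h$ consider the modified construction in which the particles of $i_l,\dots,i_h$ are deleted immediately after their insertion. It does not depend on $y_{i_l},\dots,y_{i_h}$. Its tagged particle agrees with the original one down to the return of $i_l$. By lemma~\ref{lem-geom}(ii), $y_{i_l}$ lies in a set of area at most $\eps^{1/200}$ which does not depend on $y_{i_l},\dots,y_{i_h}$. Integrate first over $y_{i_h}$, then over $y_{i_{h-1}}$, and so on, and sum over the choices of $i_1,\dots,i_h$. The probability is at most $(Cm\eps^{1/200})^h$, and $m\eps^{1/200}=o(1)$.

The sum of these bounds is at most $\theta^m$ if $\delta$ is small and $N$ is large.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-emp}]
By lemma~\ref{lem-size} only words with $n\le L^6$ occur. By lemmas~\ref{lem-word} and \ref{lem-small}, the density on the left of \eqref{eq-apriori} is at most
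\[
(1+C_f)C^ke^{-\lambda\En_k}\sum_{q,m\ge0}2^{m+q}\kappa^{q+1}C^m\tau_0^q\big(\one_{m<15(q+1)}+\theta^{m/2}\big).
\]
Choose $\theta$ with $2C\theta^{1/2}\le1/2$. This fixes $\delta$ and $\kappa$. The series then converges for small $\tau_0$.
\end{proof}

\subsection{Consequences}

\begin{prop}\label{prop-sigma}
With probability tending to one, $\sigma=\tau_0N$ or $\int_0^\sigma(1+|V|)\dd t=aN$.
\end{prop}

\begin{proof}
Clearly $\Prob(\sigma>0)\to1$. We exclude (b), (c) and (d) as causes of stopping. The number of fresh collisions up to $\sigma$ has compensator at most $CaN$, which we may assume to be at most $N/4$ by the choice of $a$. This excludes (b). By \eqref{eq-apriori} with $k=1$, the expected time before $\sigma$ with a slow companion is at most $KN^2r^3\eps^{1.2}=K\eps^{0.17}$. Markov's inequality excludes (d).

For (c) consider the multiples $t<\sigma$ of $\eps/L$, of which there are at most $N^2$, and put $k=\lceil L^{1/4}\rceil$. By \eqref{eq-apriori} and lemma~\ref{lem-size}, at each such $t$, outside an event of probability
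\[
KNe^{-cL^{3/2}}+K(C\eps)^k=o(N^{-2}),
\]
all speeds are at most $L^{3/4}$, every ancestry involves at most $L^{3/2}$ particles, and fewer than $k$ particles are within $4\eps$ of the tagged particle. The system formed by the tagged particle and these near particles keeps speeds at most $k^{1/2}L^{3/4}<L$. So no other particle is reached during $[t,t+\eps/L]$. On this interval all speeds are less than $L$, and every ancestry involves at most $kL^{3/2}+k<L^2$ particles.
\end{proof}

\begin{prop}\label{prop-window}
Fix $S>0$. Let $D$ be the number of different particles hit during $[t,t+S]$, and call the first collision of each of them in this interval a first hit. Uniformly in $t$:
\begin{enumerate}
\item[(i)] $\E[\one_{t<\sigma}D^2]\le K_S$;
\item[(ii)] on $\{t<\sigma\}$, the expected number of first hits with incoming velocities $|V|+|w|>R$ tends to $0$ as $R\to\infty$, uniformly in $N$;
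\item[(iii)] $\Prob(t<\sigma,\text{ some particle is hit twice in }[t,t+S])\to0$ as $N\to\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $n\le L^3$. Up to the $n$th first hit, the tagged particle and the $n$ particles concerned form a closed system. By \eqref{eq-apriori} and \eqref{eq-flux}, on $\{t<\sigma,D\ge n\}$ the law of $Z(t)$ and the incoming data $(s_i,\nu_i,w_i)$ of these hits is at most
\begin{equation}\label{eq-dom}
KC^n\En^{n/2}e^{-\lambda\En}\one_{t<s_1<\dots<s_n\le t+S}\dd Z\prod_i\mathrm ds_i\dd\nu_i\dd w_i ,
\end{equation}
where now $\En=|V(t)|^2+\sum|w_i|^2$ and we used $b\le2\En^{1/2}$. This measure does not depend on $\eps$, and its mass is at most $K(CS)^n/\sqrt{n!}$. As $D\le N$, (i) and (ii) follow.

For (iii) it is enough, by (i), to fix the number $n$ of first hits before the first repeated collision. Until that collision the tagged particle follows the polygon determined by the data in \eqref{eq-dom}, continued straight after $s_n$. This polygon depends neither on $\eps$ nor on the tangential components of the $w_i$, which are inherited by the outgoing velocities $w_i'$. The velocities $(X(s)-X(s_i)+l)/(s-s_i)$, with $s>s_i$ and $l\in\Z^3$, lie on countably many rectifiable curves. These meet any plane in a set of zero area. So for almost all data, the point $X(s_i)+(s-s_i)w_i'$ differs from $X(s)$ for all $i$ and all $s\in(s_i,t+S]$. The two particles separate along straight lines just after $s_i$, so for such data there is no repeated collision once $\eps$ is small. Dominated convergence gives (iii).
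\end{proof}

\section{The Test Particle}\label{sec-test}

We now show that an independent particle placed in the background collides at the rate predicted by the empirical velocity distribution.

Let $\omega=(z_1,\dots,z_{N'})$ be a configuration, regarded as a family of lines, and let $s\ge0$. The \emph{test particle} starts at time $s$ in a state $\zeta$ which is uniform on $U\times\{|V|\le1/\delta\}$ and independent of $\omega$. When a line enters its sphere, its velocity changes by \eqref{eq-coll} and the line is removed. In this section $Z(t)$, $0\le t\le S$, is its state at time $s+t$.

Fix $\phi\in C_c(U\times\R^3\times\R^3\times\Sp)$. At a collision $\phi$ is evaluated at the incoming data $(X,V,w,\nu)$. With $\mu_\omega=N^{-1}\sum_j\delta_{v_j}$, put
\begin{gather*}
\mathcal K\phi(Z,\mu)=\iint\phi(Z,w,\nu)\,b(V,w,\nu)\dd\nu\,\mu(\mathrm dw),\\
M_t=M_t(\omega,s,\zeta)=\sum_{\text{collisions in }[0,t]}\phi-\int_0^t\mathcal K\phi(Z(t'),\mu_\omega)\dd t' .
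\end{gather*}
Let $\omega(t)$ be the background configuration of the Rayleigh gas at time $t$.

\begin{thm}\label{thm-test}
For all $S,\eta>0$ and $d\ge0$,
\[
\limsup_{N\to\infty}\frac1N\int_0^{\tau_0N}\Prob\big(t<\sigma,\ |M_S(\omega(t),d,\zeta)|>\eta S\big)\dd t\le\frac{C_\phi}{\eta^2S}.
\]
\end{thm}

Let $\gamma$ be the probability measure on $U\times\R^3$ with density $\gamma(v)$ proportional to $e^{-\lambda|v|^2}$. We use only two properties of the background.

\begin{deff}
An exchangeable probability law $P$ of $\omega$ is \emph{controlled} if $P\le K^N\gamma^{\otimes N'}$ and its $k$-particle marginals are at most $K^k\gamma^{\otimes k}$ for $k\le L^3$.
\end{deff}

The law of $\omega(t)$ on $\{t<\sigma\}$, completed to a probability law by a multiple of $\gamma^{\otimes N'}$, is controlled. The first bound follows from conservation of Lebesgue measure and energy, and the second from theorem~\ref{thm-emp}. Free transport preserves controlled laws. The estimates below are uniform over controlled laws and over $s$.

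For $n\ge1/\delta$ let $T_n$ be the minimum of $S$, the time of the $n$th collision and the first time at which the speed exceeds $n$. The collision data of the test particle satisfy a bound of the form \eqref{eq-dom}, by the same proof. Hence
\begin{equation}\label{eq-Tn}
\lim_{n\to\infty}\limsup_{N\to\infty}\Prob(T_n<S)=0 .
\end{equation}
In this section constants $K_n$ may also depend on $S$ and $\phi$.

\subsection{Two Test Particles}

Given $\omega$, let $p_j$ be the probability over $\zeta$ that particle $j$ is hit by time $T_n$. Let $\Sigma\subset U\times\R^3$ be the set of all lines which enter the sphere of the test particle by time $T_n$, and let $p(z)$ be the probability over $\zeta$ that $z\in\Sigma$.

\begin{lem}\label{lem-hub}
Under a controlled law, $\E\sum_jp_j^2\le K_n\eps^2$ and $\E\int p^2\dd\gamma\le K_n\eps^4$.
\end{lem}

\begin{proof}
Take two independent test particles in the same $\omega$, with sets $\Sigma,\Sigma'$. Consider initial parts of their histories which involve disjoint sets of at most $n$ particles each. By \eqref{eq-flux}, the joint law of these data is dominated by a measure of mass $K_n$ which is invariant under translation of the second path. A line of velocity $v$ belongs to $\Sigma'$ for a fraction at most $K_n\eps^2(1+|v|)$ of the translations, and $\int_\Sigma(1+|v|)\dd\gamma\le K_n\eps^2$. So the integral of $\gamma(\Sigma\cap\Sigma')$ against the dominating measure is at most $K_n\eps^4$.

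Suppose that the test particles hit a common particle by their times $T_n$. Let $j$ be the first one in the history of the first test particle. The two histories before $j$ involve disjoint sets of particles, and $z_j$ lies in the sets $\Sigma,\Sigma'$ of these histories continued by free motion. The marginal bound for at most $2n+1$ particles shows that this has probability at most $N\cdot K_n\eps^4=K_n\eps^2$. As $\E\sum p_j^2$ is the expected number of common particles, the first bound follows.

Finally $\E\int p^2\dd\gamma=\E\,\gamma(\Sigma\cap\Sigma')$. The event that there is no common particle contributes at most $K_n\eps^4$ by the first paragraph. Its complement does so too, since $\gamma(\Sigma)\le K_n\eps^2$.
\end{proof}

\subsection{Molecular Chaos}

\begin{prop}\label{prop-chaos}
Uniformly over controlled laws,
\[
\limsup_{\ell\to\infty}\limsup_{N\to\infty}\frac1\ell\int_0^\ell\Prob\big(|M_S(\omega,s,\zeta)|>\eta S\big)\dd s\le\frac{C_\phi}{\eta^2S}.
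\]
\end{prop}

\begin{proof}
\emph{Step 1: reduction.} Fix $n$ and a small $\alpha>0$, and keep only the first $N_1=\lfloor(1-\alpha)N\rfloor$ particles. By exchangeability a discarded particle is hit by time $T_n$ with probability at most $2\alpha n$. Otherwise the discarding changes $M_{T_n}$ by at most $C_\phi\alpha S$. In view of \eqref{eq-Tn} and Chebyshev's inequality, it suffices to show for the smaller system that the average of $\E M_{T_n}^2$ over $s$ is asymptotically at most $C_\phi S$. One then lets $\alpha\to0$ and $n\to\infty$.

From now on $\omega=(z_1,\dots,z_{N_1})$. We have
\[
M_{T_n}^2=\sum_{\text{collisions }t\le T_n}(2M_{t-}\phi+\phi^2)-2\int_0^{T_n}M_t\,\mathcal K\phi\dd t,
\]
and $\mathcal K(\phi^2)\le C_\phi$. So it is enough to prove that
\begin{equation}\label{eq-key}
\frac1\ell\int_0^\ell\E\Big[\sum_{\text{collisions }t\le T_n}\Psi_t\,\varphi-\int_0^{T_n}\Psi_t\,\mathcal K\varphi(Z(t),\mu_\omega)\dd t\Big]\dd s\longrightarrow0
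\end{equation}
as $N\to\infty$ and then $\ell\to\infty$, for $(\Psi_t,\varphi)=(M_{t-},\phi)$ and $(1,\phi^2)$. In both cases $|\Psi_t|\le K_n$.

\emph{Step 2: entropy.} Let $\omega^-=(z_1,\dots,z_{N_1-1})$, and let $h$ be the conditional density of $z_{N_1}$ given $\omega^-$ with respect to $\gamma$. Let $H_k$ be the mean relative entropy with respect to $\gamma$ of the law of $z_k$ given $z_1,\dots,z_{k-1}$. By exchangeability and convexity, $H_k\ge0$ is non-decreasing in $k$. By the chain rule $\sum_{k\le N'}H_k\le N\log K$. Hence $H_{N_1}\le K/\alpha$, and for $A>1$
\begin{equation}\label{eq-ui}
\Prob\big(h(z_{N_1})>A\big)\le\frac K{\alpha\log A}=:e_A .
\end{equation}
Put $h_A=h\one_{h\le A}$.

\emph{Step 3: deleting one particle.} Until it hits particle $N_1$, the test particle moves as it does in $\omega^-$. In steps 3 and 4, $Z,T_n,\Psi$ and $p$ refer to $\omega^-$. The deletion changes $\Psi$ by at most $K_n/N$, through $\mu_\omega$. For a line $z$ let
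\[
k_s(z)=N\,\E_\zeta\sum\Psi_t\,\varphi(Z(t),v,\nu),
\]
where the sum is over the entries $(t,\nu)$ of $z$ into the sphere by time $T_n$. Let $k_s^1$ be defined with the first entry only. These functions depend only on $\omega^-$. By exchangeability, the expectation of the sum in \eqref{eq-key} is
\[
\frac{N_1}N\,\E\,k_s^1(z_{N_1})+o(1).
\]
By lemma~\ref{lem-hub}, $\E\,k_s^1(z_{N_1})^2\le K_nN^2\,\E p_{N_1}^2\le K_n$. So by \eqref{eq-ui} we may replace $\E\,k_s^1(z_{N_1})$ by $\E\int k_s^1h_A\dd\gamma$, with an error at most $K_ne_A^{1/2}$.

Only lines of bounded speed contribute, and such a line enters at most $K_n$ times. Hence $|k_s|\le K_nNp$, and lemma~\ref{lem-hub} gives
\begin{equation}\label{eq-L2}
\E\|k_s\|_{L^2(\gamma)}^2\le K_n .
\end{equation}
If two entries of a line are less than a small $\ell_1$ apart, the path has a corner between them. By \eqref{eq-flux} these lines have measure at most $K_n\ell_1\eps^2$. The lines with two entries further apart have measure at most $K_{n,\ell_1}\eps^4$, by \eqref{eq-flux} and lemma~\ref{lem-geom}(i). So $\|k_s-k_s^1\|_{L^1(\gamma)}\to0$ uniformly in $\omega^-$, and it remains to study $\E\int k_sh_A\dd\gamma$.

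\emph{Step 4: averaging.} By \eqref{eq-flux} and $N\eps^2=1$,
\[
\bar k_s(v):=\int_Uk_s(x,v)\dd x=\E_\zeta\int_0^{T_n}\!\!\int_{\Sp}\Psi_t\,\varphi(Z(t),v,\nu)\,b(V(t),v,\nu)\dd\nu\dd t .
\]
Consider a second test particle, marked by tildes, which starts at a time $\tilde s>s+S$. A line which enters the first sphere at $(t,\nu)$ and the second at $(\tilde t,\tilde\nu)$ has one of the velocities
\[
v_l=\Delta^{-1}\big(\tilde X(\tilde t)+\eps\tilde\nu-X(t)-\eps\nu+l\big),\qquad l\in\Z^3,\quad\Delta=\tilde s+\tilde t-s-t .
\]
The map from a line to its positions at these two times has Jacobian $\Delta^3$. Using \eqref{eq-flux} at both spheres,
\[
\int k_sk_{\tilde s}\dd\gamma=\E_{\zeta,\tilde\zeta}\int\Psi_t\tilde\Psi_{\tilde t}\;\Delta^{-3}\sum_{l\in\Z^3}\Gamma(v_l)\dd t\dd\nu\dd\tilde t\dd\tilde\nu ,
\]
where
\[
\Gamma(v)=\gamma(v)\,\varphi(Z(t),v,\nu)\,b(V(t),v,\nu)\,\varphi(\tilde Z(\tilde t),v,\tilde\nu)\,b(\tilde V(\tilde t),v,\tilde\nu).
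\]
The functions $\Gamma$ are equicontinuous and have a common compact support. So the Riemann sum converges uniformly to $\int\Gamma$ as $\tilde s-s\to\infty$. With $\int\Gamma$ in place of the sum, the right side is $\int\bar k_s\bar k_{\tilde s}\dd\gamma$.

Now $\bar k_s$ is the orthogonal projection of $k_s$ in $L^2(\gamma)$ onto the functions of $v$. We have therefore shown that $\langle k_s-\bar k_s,k_{\tilde s}-\bar k_{\tilde s}\rangle\to0$ as $|\tilde s-s|\to\infty$, uniformly in $N$ and $\omega^-$. Together with \eqref{eq-L2} this gives
\[
\lim_{\ell\to\infty}\limsup_{N\to\infty}\E\Big\|\frac1\ell\int_0^\ell(k_s-\bar k_s)\dd s\Big\|_{L^2(\gamma)}^2=0 .
\]
The function $h_A$ is bounded and does not depend on $s$. So in the average over $s$ we may replace $k_s$ by $\bar k_s$.

\emph{Step 5: conclusion.} Since $|\bar k_s|\le K_n$, the quantity $\E\int\bar k_sh_A\dd\gamma$ differs from $\E\,\bar k_s(v_{N_1})$ by at most $K_ne_A$. The paths in $\omega^-$ and in $\omega$ differ up to $T_n$ with probability at most $n/N_1$. Returning to the path in $\omega$ and using exchangeability,
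\[
\frac{N_1}N\,\E\,\bar k_s(v_{N_1})=\E\int_0^{T_n}\Psi_t\,\mathcal K\varphi(Z(t),\mu_\omega)\dd t+o(1).
\]
Letting $A\to\infty$ last proves \eqref{eq-key}.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-test}]
Divide $[0,\tau_0N]$ into intervals $[t_0,t_0+\ell]$, and let $t=t_0+s$ with $s\le\ell$. The configuration $\omega(t)$ agrees with the free evolution of $\omega(t_0)$, except for the $D$ particles hit during $[t_0,t]$. On $\{t<\sigma\}$, the probability that the test particle hits one of these by time $T_n$, in either configuration, is at most $K_{n,\ell}\,\eps$. This follows from the Cauchy-Schwarz inequality, lemma~\ref{lem-hub} and proposition~\ref{prop-window}(i). The two empirical measures differ by at most $2D/N$. By \eqref{eq-Tn}, the difference
\[
M_S(\omega(t),d,\zeta)-M_S(\omega(t_0),s+d,\zeta)
\]
tends to zero in probability on $\{t<\sigma\}$, uniformly in $t_0$ and $s$. Apply proposition~\ref{prop-chaos}, with $\eta/2$, to the law of $\omega(t_0)$ on $\{t_0<\sigma\}$ transported for time $d$. Sum over the intervals and let $\ell\to\infty$.
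\end{proof}

\section{Convergence}\label{sec-conv}

We return to the tagged particle among $N$ background particles. We first prove that its collisions satisfy Boltzmann's Stosszahlansatz, and then pass to the limit.

\subsection{Comparing the Tagged and the Test Particle}

Let $I_i=[i,i+1)$, and let $D_i$ be the number of different particles hit during $I_i$. A collision is \emph{counted} if its particle has not been hit earlier in the same $I_i$. For $\phi$ as in section~\ref{sec-test} define a signed measure on the time axis by
\[
\mathcal R(J)=\sum_{\text{counted collisions in }J\cap[0,\sigma)}\phi-\int_{J\cap[0,\sigma)}\mathcal K\phi(Z(t),\mu(t))\dd t .
\]

\begin{prop}\label{prop-stoss}
$N^{-1}\E\sup_{T\ge0}|\mathcal R([0,T])|\to0$ as $N\to\infty$.
\end{prop}

\begin{proof}
Constants may depend on $\phi$. We have $|\mathcal R|(I_i)\le C(1+D_i)\one_{i<\sigma}$, so proposition~\ref{prop-window}(i) gives
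\begin{equation}\label{eq-crude}
\big\||\mathcal R|(J)\big\|_{L^2(\Prob)}\le K(1+|J|)
\end{equation}
for intervals $J$. In particular $\E\max_i|\mathcal R|(I_i)\le K\sqrt N$. Fix $S>S_1>1/\delta$ and $\eta>0$. By Fubini's theorem,
\begin{equation}\label{eq-slide}
\sup_T|\mathcal R([0,T])|\le\frac1S\int_0^\sigma|\mathcal R([t,t+S])|\dd t+CS\max_i|\mathcal R|(I_i).
\end{equation}

Consider a renewal with collision times $s'<s<\sigma$, and let $\hat\omega$ be the configuration of the other $N-2$ background particles at time $s'$. Call the renewal \emph{bad} if $|M_S(\hat\omega,s-s',Z(s))|>\eta S$.

To count bad renewals, fix the two labels and the initial states of all other particles. Before $s'$ the motion is that of the system in which these two particles are deleted, and the time $\sigma$ of that system is at least $s'$. The two initial states are independent of that system and have density at most $C_0e^{-\beta|v|^2}$. Integrate them by \eqref{eq-flux} and lemma~\ref{lem-kick}. As $N^2\eps^4=1$, the expected number of bad renewals is at most
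\[
K\int_0^{1/\delta}\!\!\int_0^{\tau_0N}\hat\Prob\big(s'<\sigma,\ |M_S(\omega(s'),d,\zeta)|>\eta S\big)\dd s'\dd d\le\frac{KN}{\eta^2S}+o(N).
\]
Here $\hat\Prob$ refers to the system with $N-2$ background particles, and we used theorem~\ref{thm-test}.

Call $t\ge1$ \emph{good} if $t+2S<\sigma$, no particle is hit twice in $[t-1,t+2S]$, and there is a renewal which is not bad and has both collisions in $[t,t+S_1]$. For a time $S$ after that renewal the tagged particle coincides with the test particle in $\hat\omega$, and all its collisions are counted. Hence for good $t$
\[
|\mathcal R([t,t+S])|\le\eta S+|\mathcal R|([t,t+S_1])+|\mathcal R|([t+S,t+S+S_1])+CSD/N,
\]
where $D$ is the number of particles hit in $[t,t+2S]$.

If no renewal has both collisions in $[t,t+S_1]$, the exploration from time $t+S_1$ with $k=0$ has $\Theta\ge S_1-1/\delta$. By theorem~\ref{thm-emp} this has probability at most $Ke^{-cS_1}$ on $\{t+S_1<\sigma\}$. Each bad renewal affects a set of times $t$ of measure at most $S_1$. With proposition~\ref{prop-window}(iii), the times $t<\sigma$ which are not good have expected measure at most
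\[
KN\big(e^{-cS_1}+S_1/(\eta^2S)\big)+o(N).
\]
By \eqref{eq-crude}, \eqref{eq-slide} and the Cauchy-Schwarz inequality,
\[
\limsup_{N\to\infty}\frac1N\E\sup_T|\mathcal R([0,T])|\le\eta+\frac{KS_1}S+K\Big(e^{-cS_1}+\frac{S_1}{\eta^2S}\Big)^{1/2}.
\]
Let $S\to\infty$, then $S_1\to\infty$, then $\eta\to0$.
\end{proof}

\subsection{Passage to the Limit and the Proof of Theorem~\ref{thm-main}}

\begin{proof}[Proof of theorem~\ref{thm-main}]
\emph{Compactness.} Put
\[
\sigma^N=\sigma/N,\qquad G^N_\tau=\mu(\tau N\wedge\sigma),\qquad\Phi^N(\mathrm d\tau,\mathrm dZ)=\one_{\tau<\sigma^N}\,\delta_{Z(\tau N)}(\mathrm dZ)\dd\tau .
\]
By theorem~\ref{thm-emp}, $\E\int|V|^2\dd\Phi^N\le K$. By conservation of energy, $\sup_\tau\|G^N_\tau\|_2$ is bounded in probability. During $I_i$ the measure $\mu$ changes by at most $2D_i/N$ in total variation. So by proposition~\ref{prop-window}(i) the paths $G^N$ are asymptotically equicontinuous in probability.

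Along a subsequence, $(\sigma^N,G^N,\Phi^N)$ therefore converges in law to some $(\sigma^\infty,G,\Phi)$, uniformly in $\tau$ and weakly in the other variables, together with $\int(1+|V|)\dd\Phi^N$. The path $G$ is continuous, and $G_0=\int g_0\dd x$ by the law of large numbers. Moreover $\Phi=\one_{\tau<\sigma^\infty}\Phi_\tau\dd\tau$ with probability measures $\Phi_\tau$. Let $F_\tau$ be the velocity marginal of $\Phi_\tau$.

For $0\le\psi\in C_c(\R^3)$ and fixed $k$, theorem~\ref{thm-emp} gives
\[
\E\Big[\one_{\tau<\sigma^\infty}\Big(\int\psi\dd G_\tau\Big)^k\Big]\le K\Big(C\int\psi\,e^{-\lambda|v|^2}\dd v\Big)^k .
\]
Let $k\to\infty$ and use countably many $\psi$ and $\tau$. We find that almost surely
\begin{equation}\label{eq-gauss}
G_\tau\le Ce^{-\lambda|v|^2}\qquad\text{for }\tau\le\sigma^\infty ,
\end{equation}
where $C$ depends neither on $\tau_0$ nor on $f_0$.

\emph{The equations.} Let $\psi\in C_c(\R^3)$ and $\chi\in C_c^1(U\times\R^3)$. With sums over all collisions in $[0,T]$,
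\begin{align*}
\int\psi\dd\mu(T)-\int\psi\dd\mu(0)&=\frac1N\sum\big(\psi(w')-\psi(w)\big),\\
\frac{\chi(Z(T))-\chi(Z(0))}N&=\frac1N\sum\big(\chi(X,V')-\chi(X,V)\big)+\frac1N\int_0^TV\cdot\nabla_x\chi\dd t .
\end{align*}
The collisions in an initial part of $I_i$ contribute at most $C_{\psi,\chi}(1+D_i)$ to either sum, however many there are, because the sums telescope. By proposition~\ref{prop-window}(i) and (iii), we may thus restrict the sums to counted collisions before $\sigma$. The error tends to zero in probability, uniformly for $T\le\sigma$.

By proposition~\ref{prop-window}(ii) we may also insert a continuous cut-off at $|V|+|w|\approx R$, with an error which vanishes as $R\to\infty$. Proposition~\ref{prop-stoss} replaces each sum by a time integral of $\mathcal K\phi$, which is a continuous functional of $(G^N,\Phi^N)$. Let $N\to\infty$ and then $R\to\infty$. Almost surely we obtain
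\[
G_\tau=G_0+\int_0^\tau Q(G_{\tau'},F_{\tau'})\dd\tau',\qquad\int_0^\tau\!\!\int\big(V\cdot\nabla_x\chi+\mathcal L_{G_{\tau'}}\chi\big)\dd\Phi_{\tau'}\dd\tau'=0
\]
for all $\tau\le\sigma^\infty$ and all $\chi$. By \eqref{eq-lower} and \eqref{eq-gauss} the densities $G_\tau$ lie in a class $\mathcal G$. Lemma~\ref{lem-x} gives $\Phi_\tau=\mathrm dx\otimes F[G_\tau]$ for almost all $\tau<\sigma^\infty$.

\emph{Removing the stopping.} By lemma~\ref{lem-F} and \eqref{eq-gauss}, $\|F[G_\tau]\|_1\le C_*$ with $C_*$ independent of $\tau_0$ and $f_0$. We take $\tau_0<a/C_*$. Then $\int(1+|V|)\dd\Phi<a$ almost surely. On the other hand, by proposition~\ref{prop-sigma}, $\sigma^N<\tau_0$ implies $\int(1+|V|)\dd\Phi^N=a$, outside an event of vanishing probability. Hence $\Prob(\sigma=\tau_0N)\to1$.

So $(G,F)$ is almost surely a solution of \eqref{eq-system} on $[0,\tau_0]$, and in particular a solution exists. By theorem~\ref{thm-id} it is unique and has the stated entropy properties. The limit is thus deterministic and independent of the subsequence, which proves \eqref{eq-main1} and \eqref{eq-main2}.

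\emph{General $f_0$.} Every probability density is an $L^1$ limit of bounded, compactly supported probability densities. Such a replacement changes the probability of any event by at most the $L^1$ distance. Since $\tau_0$ and the limit do not depend on $f_0$, the theorem follows.
\end{proof}

\section{Auxiliary Results}\label{sec-aux}

Fix $x\in U$, a time $t$ and a path $Y$ in $U$. We say that a velocity $v$ \emph{meets $Y$ at lag $t-s$} if $|x-(t-s)v-Y(s)|\le\eps$.

\begin{lem}\label{lem-geom}
The following hold for large $N$.
\begin{enumerate}
\item[(i)] Let $Y$ be Lipschitz on $[0,t]$ and $\rho\le\ell\le1$. The $v$ with $|v|\le R$ which meet $Y$ at a lag at least $\ell$ have volume at most
\[
C_R\,\eps^2\int_0^{(t-\ell)_+}(1+|\dot Y(s)|)\big(1+(t-s)^{-3}\big)\dd s+C_R(\eps/\ell)^3 .
\]
\item[(ii)] Let $Y$ be defined on at most $L^7$ disjoint intervals of total length at most $L^7$, with speed at most $L$ on each. In any affine plane of $\R^3$, the $v$ with $|v|\le L$ which meet $Y$ at a lag at least $\rho$ have area at most $\eps^{1/200}$.
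\end{enumerate}
\end{lem}

\begin{proof}
(i) Divide $[0,t-\ell]$ into pieces on which the integral of $1+|\dot Y|$ equals $\eps$, and one shorter piece. Let $y$ be the lag of a point of a piece. If $v$ meets $Y$ on that piece, then $yv$ lies within $C_R\eps$ of a fixed translate of $\Z^3$. At most $C_R(1+y)^3$ lattice points are relevant, so the volume is at most $C_R\eps^3(1+y^{-3})$. Each piece has duration at most $\eps\le\ell$, and summation gives the claim.

(ii) Divide the part of each interval with lag at least $\rho$ into pieces of length $\eps/L$, and one shorter piece. If $v$ meets $Y$ on a piece with lag $y$, then $yv$ lies within $3\eps$ of a fixed translate of $\Z^3$. It also lies in a planar disc of radius $yL$, which is near at most $C(1+yL)^2$ lattice points. So the area is at most $C\eps^2(y^{-2}+L^2)$. The sum over the pieces is at most
\[
C\big(\eps L/\rho+L^7\eps^2/\rho^2+\eps L^{10}\big)\le CL^{10}\eps^{0.01}.\qedhere
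\]
\end{proof}

The last lemma uses a dispersive functional of virial type, as in \cite{illner}, in the form of an interaction Morawetz estimate. It needs no bound on the number of collisions.

\begin{lem}\label{lem-virial}
Let the tagged particle and $n\le L^6$ background particles evolve for a time $\ell$, with all speeds at most $L$. For large $N$, the set of times at which some $j$ satisfies $|x_j-X|\le r$ and $|v_j-V|>\eps^{0.4}$ has measure at most $\eps^{0.1}(1+\ell)$.
\end{lem}

\begin{proof}
Consider an interval of length at most $1/(20L)$. Only the particles initially within distance $1/4$ of the tagged particle matter, and we lift them to the nearest points of $\R^3$. Give the tagged particle the index $0$. With the even convex function $\alpha(x)=(r^2+|x|^2)^{1/2}$, put
\[
J=\sum_{i,j}(v_i-v_j)\cdot\nabla\alpha(x_i-x_j)=2\sum_iv_i\cdot\nabla A(x_i),\qquad A(x)=\sum_j\alpha(x-x_j).
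\]
Then $|J|\le2L(n+1)^2$. At a collision with $x_j=x_0+\eps\nu$, the jump of $J$ is
\[
2b\,\nu\cdot\big(\nabla A(x_0+\eps\nu)-\nabla A(x_0)\big)\ge0,
\]
because $A$ is convex. Between collisions
\[
\dot J=\sum_{i,j}\nabla^2\alpha(x_i-x_j)[v_i-v_j,v_i-v_j]\ge0 .
\]
Since $\nabla^2\alpha(x)\ge1/(3r)$ for $|x|\le r$, we have $\dot J\ge\eps^{0.8}/(3r)$ at the times in question. Their measure in this interval is therefore at most $CL(n+1)^2\eps^{0.19}$. There are at most $1+20L\ell$ such intervals.
\end{proof}

\begin{thebibliography}{99}
\bibitem{blls} H.~van Beijeren, O.~E. Lanford, J.~L. Lebowitz and H.~Spohn, Equilibrium time correlation functions in the low-density limit, \emph{J. Stat. Phys.} 22 (1980).
\bibitem{bgs} T.~Bodineau, I.~Gallagher and L.~Saint-Raymond, The Brownian motion as the limit of a deterministic system of hard-spheres, \emph{Invent. Math.} 203 (2016).
\bibitem{blb} T.~Bodineau and P.~Le Bris, Linear Landau equation as a limit of a tagged particle in mean field interaction with a free gas, arXiv:2602.16440.
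\bibitem{bbs} C.~Boldrighini, L.~A. Bunimovich and Ya.~G. Sinai, On the Boltzmann equation for the Lorentz gas, \emph{J. Stat. Phys.} 32 (1983).
\bibitem{bltv} F.~Bonetto, M.~Loss, H.~Tossounian and R.~Vaidyanathan, Uniform approximation of a Maxwellian thermostat by finite reservoirs, arXiv:1603.03180.
\bibitem{cip} C.~Cercignani, R.~Illner and M.~Pulvirenti, \emph{The Mathematical Theory of Dilute Gases}, Springer, 1994.
\bibitem{dhm1} Y.~Deng, Z.~Hani and X.~Ma, Long time derivation of the Boltzmann equation from hard sphere dynamics, arXiv:2408.07818.
\bibitem{dhm2} Y.~Deng, Z.~Hani and X.~Ma, Hilbert's sixth problem: derivation of fluid equations via Boltzmann's kinetic theory, arXiv:2503.01800.
\bibitem{djw} Y.~Deng, N.~Jiang and Y.~Wu, Long time derivation of the Boltzmann equation from dynamics of short-range potentials, arXiv:2611.20208.
\bibitem{dobrushin} R.~L. Dobrushin, On Poisson laws for distributions of particles in space, \emph{Ukrain. Mat. Zh.} 8 (1956).
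\bibitem{fougeres} F.~Foug\`eres, On the derivation of the linear Boltzmann equation from the nonideal Rayleigh gas, arXiv:2404.03266.
\bibitem{gst} I.~Gallagher, L.~Saint-Raymond and B.~Texier, \emph{From Newton to Boltzmann: Hard Spheres and Short-range Potentials}, European Mathematical Society, 2013.
\bibitem{glps} F.~Golse, P.-L. Lions, B.~Perthame and R.~Sentis, Regularity of the moments of the solution of a transport equation, \emph{J. Funct. Anal.} 76 (1988).
\bibitem{hm} M.~Hairer and J.~C. Mattingly, Yet another look at Harris' ergodic theorem for Markov chains, in \emph{Seminar on Stochastic Analysis, Random Fields and Applications VI}, Birkh\"auser, 2011.
\bibitem{illner} R.~Illner, On the number of collisions in a hard sphere particle system in all space, \emph{Transport Theory Statist. Phys.} 18 (1989).
\bibitem{lanford} O.~E. Lanford, Time evolution of large classical systems, in \emph{Dynamical Systems, Theory and Applications}, Lecture Notes in Physics 38, Springer, 1975.
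\bibitem{lt} C.~Lutsko and B.~T\'oth, Invariance principle for the random Lorentz gas -- beyond the Boltzmann-Grad limit, \emph{Comm. Math. Phys.} 379 (2020).
\bibitem{ms} K.~Matthies and G.~Stone, Derivation of a non-autonomous linear Boltzmann equation from a heterogeneous Rayleigh gas, arXiv:1706.03532.
\bibitem{mst} K.~Matthies, G.~Stone and F.~Theil, The derivation of the linear Boltzmann equation from a Rayleigh gas particle model, arXiv:1603.07574.
\bibitem{msy} K.~Matthies and T.~Syntaka, Derivation of kinetic and diffusion equations from a hard-sphere Rayleigh gas using collision trees and semigroups, arXiv:2405.04449.
\bibitem{mw} K.~Matthies and R.~Winter, Improved geometric and recollision estimates for the invariance principle of the random Lorentz gas, arXiv:2506.18539.
\bibitem{nz} X.~X. Nguyen and H.~Zessin, Integral and differential characterizations of the Gibbs process, \emph{Math. Nachr.} 88 (1979).
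\bibitem{villani} C.~Villani, A review of mathematical topics in collisional kinetic theory, in \emph{Handbook of Mathematical Fluid Dynamics I}, North-Holland, 2002.
\end{thebibliography}

\end{document}
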